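\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calR}{\mathcal R}
\newcommand{\MLc}{\mathcal{ML}_c}
\newcommand{\So}{\mathring\Sigma}
\newcommand{\Co}{\mathring C}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Syst}{Syst}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
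\numberwithin{equation}{section}

\begin{document}

\title[Currents, Recurrence, and Systoles]{Currents, Recurrence, and Systoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burger, Iozzi, Parreau and Pozzetti showed that a geodesic current on a hyperbolic surface of finite type splits canonically into measured laminations and pieces of positive systole, and they characterized both kinds of pieces. We give a short proof of these results, allowing cusps and geodesic boundary. By Poincar\'e recurrence, the convex hull of a crossing-connected family of typical geodesics of the current covers the convex core of its stabilizer. Having finite area, this core is bounded by closed geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Gamma<\PSL(2,\R)$ is a non-elementary Fuchsian group, finitely generated and without torsion, and $\pi\colon\HH\to S=\Gamma\backslash\HH$ is the projection. We write $C\subset\HH$ for the convex hull of the limit set and $\Sigma=\Gamma\backslash C$ for the convex core, a surface of finite area which may have cusps and geodesic boundary. Their interiors are $\Co$ and $\So$. A \emph{geodesic current on $\Sigma$} is a $\Gamma$-invariant Radon measure on the space of unoriented complete geodesics contained in $C$. These measures form a space $\calC(\Sigma)$, which carries the weak* topology.

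The purpose of this paper is to give a simpler proof of the structure theorem for currents of Burger, Iozzi, Parreau and Pozzetti \cite{BIPP}. That theorem comes in three parts, Theorems~\ref{thm:dec}, \ref{thm:pos} and~\ref{thm:zero} below, which combine into Corollary~\ref{cor:structure}.

\subsection{The decomposition}
Two geodesics \emph{cross} if they meet transversally. Fix $\mu\in\calC(\Sigma)$. A geodesic in $C$, or its image in $\Sigma$, is \emph{short} if it crosses no geodesic of $\supp\mu$. Put
\begin{align*}
\calE_\mu&=\{\text{closed short geodesics of $\Sigma$ crossing no closed short geodesic}\},\\
\Lambda_\mu&=\{\text{short geodesics of $\Sigma$ crossing no short geodesic}\}.
\end{align*}
Self-crossings are excluded as well, so $\calE_\mu$ is a finite family of disjoint simple closed geodesics. It includes the components of $\partial\Sigma$. As crossing is an open condition, $\calE_\mu\cup\Lambda_\mu$ is a geodesic lamination. For an open set $\calR\subset\Sigma$, let $\mu_\calR$ be the restriction of $\mu$ to the geodesics whose image lies in $\calR$.

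\begin{Theorem}[{\cite[Theorem 1.2]{BIPP}}]\label{thm:dec}
Let $\mu\in\calC(\Sigma)$.
\begin{enumerate}
\item A complementary region $\calR$ of $\calE_\mu$ with $\mu_\calR\ne0$ contains no closed short geodesic.
\item A complementary region $\calR$ of $\calE_\mu\cup\Lambda_\mu$ with $\mu_\calR\neq0$ contains no short geodesic.
\end{enumerate}
\end{Theorem}

\subsection{The systole}
Let $i$ be Bonahon's intersection form \cite{Bon88}, and set
\[
\Syst(\mu)=\inf\{i(\mu,c):c\subset\So\text{ a closed geodesic}\}.
\]
The \emph{carrier} of $\mu$ is the image in $\Sigma$ of the union of the geodesics of $\supp\mu$. We denote by $\calC_K(\Sigma)$ the set of currents with carrier in $K$. The set $\MLc(\So)$ of compactly supported measured laminations consists of the currents $\lambda$ with $i(\lambda,\lambda)=0$ whose carrier is a compact subset of $\So$. A geodesic in $\Co$ is \emph{proper} if its projection to $\So$ is a proper map, and \emph{recurrent in $\So$} otherwise.

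\begin{Theorem}[{\cite[Theorem 1.3]{BIPP}}]\label{thm:pos}
Suppose that $\So$ is not homeomorphic to a thrice punctured sphere, and choose a compact $K\subset\So$ with $\MLc(\So)\subset\calC_K(\Sigma)$. For $\mu\in\calC(\Sigma)$, these conditions are equivalent:
\begin{enumerate}
\item $\Syst(\mu)>0$;
\item $i(\mu,\lambda)>0$ for all non-zero $\lambda\in\MLc(\So)$;
\item $i(\mu,\lambda)>0$ for all non-zero $\lambda\in\calC_K(\Sigma)$;
\item no geodesic recurrent in $\So$ is short.
\end{enumerate}
\end{Theorem}

A lamination is \emph{surface filling} if its complementary regions are ideal polygons, each of which may surround one cusp or one boundary geodesic.

\begin{Theorem}[{\cite[Theorem 1.7]{BIPP}}]\label{thm:zero}
Suppose that $i(\mu,c)>0$ for all closed geodesics $c\subset\So$. Then $\Syst(\mu)=0$ if and only if $\mu_{\So}$ belongs to $\MLc(\So)$ and its carrier is minimal and surface filling.
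\end{Theorem}

Write $\delta_c$ for the counting measure on the lifts of a closed geodesic $c$.

\begin{Corollary}[{\cite[Corollary 1.9]{BIPP}}]\label{cor:structure}
Every $\mu\in\calC(\Sigma)$ can be written as
\[
\mu=\sum_\calR\mu_\calR+\sum_{c\in\calE_\mu}\lambda_c\delta_c,\qquad\lambda_c\geq0,
\]
where $\calR$ runs over the complementary regions of $\calE_\mu$. Each non-zero $\mu_\calR$ has exactly one of two properties:
\begin{enumerate}
\item $\inf\{i(\mu_\calR,c):c\subset\calR\text{ a closed geodesic}\}>0$;
\item $\mu_\calR$ is a measured lamination with compact carrier in $\calR$, minimal and surface filling in the metric completion of $\calR$.
\end{enumerate}
\end{Corollary}

For compact $\Sigma$, Erlandsson and Mondello independently obtained Theorem~\ref{thm:dec}(1), as well as the alternative between measured laminations and binding currents \cite[Theorem 3.19]{EM}.

\subsection{The domain of discontinuity}
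Our estimates are locally uniform in $\mu$, so they also give the main consequence of the structure theorem. Below, $\ell$ is hyperbolic length, and isotopies are allowed to rotate the components of $\partial\Sigma$.

\begin{Corollary}[{cf.\ \cite[Corollary 1.5(2),(3)]{BIPP}}]\label{cor:mcg}\leavevmode
\begin{enumerate}
\item If $\Syst(\mu)>0$ and $K\subset\So$ is compact, there is $M\geq1$ such that
$M^{-1}\ell(c)\leq i(\nu,c)\leq M\ell(c)$
for all $\nu$ near $\mu$ and all closed geodesics $c\subset K$.
\item The classes of currents of positive systole form an open set $\Omega\subset\PP\calC(\Sigma)$, on which the action of the mapping class group is properly discontinuous.
\end{enumerate}
\end{Corollary}

In \cite[\S7]{BIPP}, the results of Martone and Zhang \cite{MZ} are used to pull $\Omega$ back to the boundaries of the Hitchin and maximal character varieties. We have nothing to add to that step. Two further results of \cite{BIPP}, the continuity of $\Syst$ and its computation by simple curves, are neither used nor reproved here.

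\subsection{The method}
For a closed surface the central argument runs as follows. Suppose that two geodesics of $\supp\mu$ cross. By Poincar\'e recurrence we may keep only those geodesics whose image in $S$ returns arbitrarily close to itself. Join two of them if they cross, take a component of this graph with more than one vertex, and let $U$ be the interior of its convex hull. Translates of $U$ are equal or disjoint, so every close return produces an element of the stabilizer $H$ of $U$. Hence $U$ is the interior of the convex hull of the limit set of $H$. Since $H\backslash U$ has finite area, it is bounded by closed geodesics, and these are short. If no closed geodesic is short, then $U=\HH$. In that case no geodesic at all is short, and compactness of $T^1S$ gives $\Syst(\mu)>0$.

To allow cusps and boundary, we also join two geodesics when they enter the same lift of a small neighborhood of an end of $\So$.

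\begin{Remark}
The proofs in \cite{BIPP} and in its precursor \cite{BIPP17} construct an auxiliary lamination of short geodesics and then identify it with the support. In \cite{BIPP} this takes a pseudo-distance attached to $\mu$, surgery on curves, the Closing Lemma, Bonahon's continuity theorem, compactness of spaces of projective currents, a lemma on the measure of pencils, and the classification of complementary regions of laminations. We use none of these. Our proofs of the three theorems need only measure theory, plane topology and textbook facts on Fuchsian groups \cite{Bea}.

The idea of taking convex hulls of components of the crossing graph is from \cite[\S3.1]{BIPP}, and our proof of Theorem~\ref{thm:dec}(2) is essentially the one given there. Lemma~\ref{lem:hopf} is Hopf's form of Poincar\'e recurrence \cite{Hopf}. Lemma~\ref{lem:cell}(2) is a form of the classical fact that a convex core of finite area has compact boundary; see \cite[Chapter 10]{Bea}, and \cite[Claim 4.4]{BL} for a similar use. We include proofs of both. The contribution of this paper is to combine these ingredients in Proposition~\ref{prop:key} and to apply the result to the support itself.
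\end{Remark}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains a lemma on the ends of $\So$ and a lemma on recurrence. In \S\ref{sec:dec} we study convex hulls and prove Theorem~\ref{thm:dec}. In \S\ref{sec:pos} we show that a current with no closed short geodesic in $\So$ has positive systole unless $\mu_{\So}\in\MLc(\So)$. That case is treated in \S\ref{sec:zero}, where Theorems~\ref{thm:pos} and~\ref{thm:zero} are completed. Corollary~\ref{cor:mcg} is deduced in \S\ref{sec:mcg}.

\section{Preliminaries on currents and recurrence}\label{sec:prelim}

\subsection{Intersection numbers}
The number $i(\mu,\nu)$ is the $(\mu\times\nu)$-measure of a fundamental domain for $\Gamma$ in the open set of crossing pairs of geodesics. So it is positive exactly when a geodesic of $\supp\mu$ crosses a geodesic of $\supp\nu$. For a geodesic segment $J\subset\HH$, let $\calG_J$ be the set of geodesics meeting $J$ in exactly one point. If $c$ is a closed geodesic and $J$ is a half-open segment of length $\ell(c)$ on a lift of $c$, the definition gives
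\begin{equation}\label{eq:int}
i(\mu,c):=i(\mu,\delta_c)=\mu(\calG_J).
\end{equation}
A geodesic in $C$ either lies in $\Co$ or is a component of $\partial C$. In the second case it crosses no geodesic in $C$.

\subsection{The ends of $\So$}
Choose embedded open horoball neighborhoods of the cusps and embedded collars $\{0<d(\cdot,b)<r\}$ of the boundary geodesics $b$, with disjoint closures. Their lifts $B^+\subset\Co$ are disjoint open convex sets, none containing a complete geodesic. The stabilizer of $B^+$ is an infinite cyclic group $\langle\tau\rangle$. The frontier of $B^+$ in $\Co$ is a line, which we identify with $\R$ so that $\tau$ acts by $u\mapsto u+1$.

The geodesic segments joining two points $u,v$ of this line with $|u-v|\leq1$ project into a compact subset of $\So$. We choose smaller open horoballs and collars, with lifts $B\subset B^+$, that miss all these segments. Let $\calB$ be the $\Gamma$-invariant family of the sets $B$, and write $\tau_B$ for $\tau$. There are finitely many $\Gamma$-orbits in $\calB$, and
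\[
K_0=\So\smallsetminus\bigcup_{B\in\calB}\pi(B)
\]
is compact. A geodesic ray in $\Co$ projects properly to $\So$ if and only if it eventually stays in some $B$, or equivalently in $B^+$. We then call the ray \emph{proper}; its endpoint is fixed by $\tau_B$.

\begin{Lemma}\label{lem:wind}
Let $g,h\subset\Co$ be geodesics, possibly equal, that meet the same $B\in\calB$. If $h\cap B^+$ is bounded, then it is crossed by $\tau_B^ng$ for some $n\in\Z$.
\end{Lemma}

\begin{proof}
By the choice of $B$, the endpoints $u<v$ of $h\cap B^+$ satisfy $v-u>1$. This segment and the interval $[u,v]$ enclose a bounded part of $B^+$. Now $g\cap B^+$ is either a ray starting at a point $u'$, or a segment with endpoints $u'$ and $v'>u'+1$. After applying a power of $\tau_B$ we have $v-1\leq u'<v$. Then $u'\in(u,v)$, and $v'>v$ in the second case. So $g\cap B^+$ starts in the bounded part and has to leave it, which it does by crossing $h$.
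\end{proof}

\subsection{Recurrence}
A geodesic $g$ is \emph{Poisson stable} if, for each of its two orientations, there are $t_n\to+\infty$ and $\gamma_n\in\Gamma$ such that
\begin{equation}\label{eq:return}
\gamma_n\dot g(t_n)\longrightarrow\dot g(0)\quad\text{in }T^1\HH.
\end{equation}
This does not depend on the choice of $g(0)$. Lifts of closed geodesics are Poisson stable. A Poisson stable geodesic in $\Co$ contains no proper ray.

\begin{Lemma}\label{lem:hopf}
For $\mu\in\calC(\Sigma)$, $\mu$-almost every geodesic in $\Co$ is Poisson stable or proper.
\end{Lemma}

\begin{proof}
The vectors whose complete geodesic lies in $\So$ form a closed subset $Z$ of $T^1\So$. The product of $\mu$ with arc length defines a Radon measure $m$ on $Z$, preserved by the time-one map $\phi$ of the geodesic flow. For an open set $O\subset Z$ let
\[
W=\{v\in O:\phi^nv\notin O\text{ for all }n\geq1\}.
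\]
The sets $\phi^nW$, $n\in\Z$, are disjoint. Hence, for every compact $Q\subset Z$,
\[
\int_W\#\{n\in\Z:\phi^nv\in Q\}\,dm(v)=\sum_{n\in\Z}m(\phi^nW\cap Q)\leq m(Q)<\infty.
\]
So almost every $v\in W$ eventually leaves each compact set in both time directions, that is, its geodesic is proper. Let $O$ run over a countable base, and repeat with $\phi^{-1}$. A vector lying in none of the resulting sets $W$ defines a Poisson stable geodesic.
\end{proof}

\section{Convex hulls and decompositions}\label{sec:dec}

The goal of this section is Proposition~\ref{prop:key}. We will apply it to the closed short geodesics in \S\ref{ss:dec}, and to the support of the current in \S\ref{sec:pos}.

\subsection{Cells}
Let $E$ be a closed subset of the limit set of $\Gamma$ with $|E|\geq2$. Its \emph{sides} are the geodesics joining the two ends of a component of $\partial\HH\smallsetminus E$. If $|E|\geq3$, let $U(E)\subset\Co$ be the interior of its convex hull. The frontier of $U(E)$ is the union of the sides, which we also call the sides of $U(E)$. In particular $U(E)=\Co$ if all sides lie in $\partial C$. A geodesic meets $U(E)$ if and only if it strictly separates two points of $E$. If moreover its endpoints belong to $E$, it lies in $U(E)$.

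We call $U=U(E)$ a \emph{cell} if, for every $\gamma\in\Gamma$, the sets $U$ and $\gamma U$ are equal or disjoint.

\begin{Lemma}\label{lem:cell}
Let $U=U(E)$ be a cell, $H<\Gamma$ its stabilizer, and $L\subset E$ the limit set of $H$.
\begin{enumerate}
\item A Poisson stable geodesic contained in $U$ has both endpoints in $L$.
\item If $|L|\geq2$, every side of $L$ projects to a closed geodesic.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) In \eqref{eq:return} we have $\gamma_ng(t_n)\in U\cap\gamma_nU$ for large $n$, so $\gamma_n\in H$. Since $d(\gamma_n^{-1}g(0),g(t_n))\to0$, the endpoint $g(+\infty)$ lies in $L$. The same holds for the other orientation.

(2) If $|L|=2$, the only side is the axis of a generator of $H$. Otherwise $L$ has no isolated points. Let $s$ be a side with endpoints $p,q$, and choose $x_n\in L\smallsetminus\{p,q\}$ tending to $p$. The open discs inscribed in the ideal triangles $pqx_n$ lie in $U(L)$, are tangent to $s$, have diameter $\log3<2$, and tend to $p$. Therefore
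\[
N=\{z\in U(L):d(z,s)<2\}
\]
has infinite area.

There is a universal bound $k$ on the number of sides within distance $2$ of a point $z\in U(L)$, because they subtend at $z$ disjoint angles of a definite size. If $z$ and $\gamma z$ both lie in $N\subset U$, then $\gamma\in H$, and $\gamma^{-1}s$ is one of these sides. So if $s$ had trivial stabilizer, $\pi|_N$ would be at most $k$-to-one, giving $\area(N)\leq k\area(\Sigma)<\infty$. Thus $s$ is the axis of an element of $\Gamma$.
\end{proof}

\subsection{Components of a set of geodesics}
Let $A$ be a $\Gamma$-invariant set of geodesics in $C$, and let $\calF$ be either $\calB$ or the empty family. Two members of $A$ are \emph{adjacent} if they cross or if they meet a common $B\in\calF$. An \emph{$\calF$-component} of $A$ is a connected component $Y$ of this graph \emph{having at least two vertices}. We write $E_Y$ for the closure of the set of endpoints of members of $Y$, and put $U_Y=U(E_Y)$.

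\begin{Lemma}\label{lem:comp}
Let $Y$ be an $\calF$-component of $A$.
\begin{enumerate}
\item A geodesic meeting $U_Y$ either crosses a member of $Y$, or meets some $B\in\calF$ which also meets a member of $Y$.
\item $U_Y$ is a cell, and no member of $A$ crosses its sides.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $X_Y\subset\HH$ be the union of the members of $Y$ and of the sets $B\in\calF$ that they meet. It is path connected.

(1) The claim holds for a member of $Y$, since it is adjacent to another one. Any other geodesic meeting $U_Y$ has points of $X_Y$ on both sides, so it meets $X_Y$, as claimed.

(2) A geodesic crossing a side meets $U_Y$. If it belonged to $A$, it would belong to $Y$ by (1), which is impossible since one of its endpoints is outside $E_Y$.

Now let $Y'=\gamma Y\neq Y$. Then $X_Y$ and $X_{Y'}$ are disjoint. Two paths across a disc with interlaced endpoints must meet, and interlacing is an open condition. So no pair of points of $E_Y$ is interlaced with a pair of points of $E_{Y'}$. It follows that neither of the connected sets $U_Y$ and $U_{Y'}=\gamma U_Y$ meets the frontier of the other. They are therefore equal or disjoint.
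\end{proof}

\begin{Proposition}\label{prop:key}
Let $Y$ be an $\calF$-component of $A$. Suppose that each member of $Y$ is Poisson stable or, in the case $\calF=\calB$, proper. Then every side of $U_Y$ projects to a closed geodesic.
\end{Proposition}

\begin{proof}
Let $H$ be the stabilizer of the cell $U_Y$ and $L\subset E_Y$ its limit set. By Lemma~\ref{lem:cell}(2) it suffices to prove $L=E_Y$, that is, that each $a\in Y$ has its endpoints in $L$.

Suppose that $a$ is Poisson stable. It crosses a member of $Y$ or meets some $B\in\calF$. In the latter case it crosses some $\tau_B^na\in Y$, by Lemma~\ref{lem:wind}. In both cases $a\subset U_Y$, and Lemma~\ref{lem:cell}(1) applies.

Suppose that $a$ is proper and $\calF=\calB$. Each endpoint of $a$ is fixed by $\tau_B$ for some $B$ meeting $a$. Then $a$ is adjacent to $\tau_Ba$, so $\tau_BY=Y$. Thus $\tau_B\in H$, and its fixed points lie in $L$.
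\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}\label{ss:dec}
In both parts we take $\calF=\varnothing$.

(1) Suppose that $\calR$ contains a closed short geodesic $c$. Choose lifts $\wt c\subset\wt\calR$, and let $A$ be the set of lifts of all closed short geodesics. Since $c\notin\calE_\mu$, the lift $\wt c$ crosses a member of $A$. So it belongs to a component $Y$ and lies in $U_Y$. By Lemma~\ref{lem:comp}(1), no geodesic of $\supp\mu$ meets $U_Y$. In particular the sides of $U_Y$ are short. They project to closed geodesics by Proposition~\ref{prop:key}, and hence to members of $\calE_\mu$ by Lemma~\ref{lem:comp}(2). Thus $\wt\calR\subset U_Y$, and $\mu_\calR=0$.

(2) Let $A=\supp\mu$, and let $a\in A$ lie in a lift $\wt\calR$ of $\calR$. No short geodesic crosses $a$, and $\pi(a)\notin\Lambda_\mu$, so $a$ is not short. Hence $a$ belongs to a component $Y$ and lies in $U_Y$. By Lemma~\ref{lem:comp}, no short geodesic meets $U_Y$, and the sides of $U_Y$ are short. So the sides project to members of $\Lambda_\mu$. Thus $\wt\calR\subset U_Y$, and $\wt\calR$ contains no short geodesic.\qed

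\section{Positive systole}\label{sec:pos}

Fix $\mu\in\calC(\Sigma)$, and call $B\in\calB$ \emph{visited} if it meets a geodesic of $\supp\mu$. The union of the visited sets is open and $\Gamma$-invariant. This section concerns the condition
\begin{equation}\label{eq:star}
\text{every short geodesic in $\Co$ meets a visited $B\in\calB$.}\tag{$*$}
\end{equation}
On a closed surface it says that there are no short geodesics.

\begin{Proposition}\label{prop:dicho}
If no closed geodesic in $\So$ is short, then $\mu_{\So}\in\MLc(\So)$ or \eqref{eq:star} holds.
\end{Proposition}

\begin{proof}
Let $A$ be the set of geodesics of $\supp\mu$ which lie in $\Co$ and are Poisson stable or proper. By Lemma~\ref{lem:hopf}, $\supp\mu_{\So}\subset\overline A$. So a geodesic in $C$ that crosses no member of $A$ is short.

Suppose that $A$ has a $\calB$-component $Y$. The sides of $U_Y$ are short by Lemma~\ref{lem:comp}(2), and they project to closed geodesics by Proposition~\ref{prop:key}. By hypothesis they lie in $\partial C$. Thus $U_Y=\Co$, and Lemma~\ref{lem:comp}(1) gives \eqref{eq:star}.

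Otherwise no two members of $A$ cross. Moreover no $a\in A$ meets any $B\in\calB$, since it would be adjacent to $\tau_Ba\neq a$. So $\overline A$ consists of pairwise non-crossing geodesics projecting into $K_0$, and $\mu_{\So}\in\MLc(\So)$.
\end{proof}

To pass from crossings to lower bounds we use a standard compactness argument; compare \cite{Glo}.

\begin{Lemma}\label{lem:cpt}
Let $F\subset T^1\HH$ be a compact set of vectors whose geodesics lie in $C$ and are not short. There are $T,\eps>0$ such that $\nu(\calG_J)\geq\eps$ for all $\nu$ near $\mu$ and every open segment $J$ of length $T$ which is tangent at its midpoint to a vector of $F$.
\end{Lemma}

\begin{proof}
Crossing is an open condition. So for each $v\in F$ there are a length $T_v$ and an open set of geodesics $V_v$ with $\mu(V_v)>0$, all of whose members cross the segment of length $T_v$ centered at any vector near $v$. Cover $F$ by finitely many such neighborhoods, and use the lower semicontinuity of $\nu\mapsto\nu(V_v)$.
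\end{proof}

\begin{Proposition}\label{prop:pos}
If \eqref{eq:star} holds, then
\begin{enumerate}
\item no geodesic recurrent in $\So$ is short;
\item $\Syst(\nu)>0$ for all $\nu$ in a neighborhood of $\mu$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Suppose that $h$ is short and recurrent in $\So$. For a suitable orientation there are $t_n\to+\infty$ and $\gamma_n\in\Gamma$ such that $\gamma_n\dot h(t_n)$ converges to a vector based in $\Co$. The geodesic $h'$ of this vector lies in $\Co$ and is short.

If $h$ meets a visited $B$, then $h\cap B^+$ is a ray by Lemma~\ref{lem:wind}. It is a backward ray, because the forward rays of $h$ are not proper. So there is at most one such $B$, and some forward ray of $h$ avoids all visited sets. Hence $h'$ avoids them too, contrary to \eqref{eq:star}.

(2) Let $c\subset\So$ be a closed geodesic. We bound $i(\nu,c)$ from below, independently of $c$.

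Suppose first that the lifts of $c$ avoid the visited sets. Fix a compact set $D\subset\Co$ projecting onto $K_0$. Let $F$ be the set of unit vectors based in $D$ whose geodesic lies in $C$ and avoids the visited sets. It is compact, and Lemma~\ref{lem:cpt} applies to it by \eqref{eq:star}. Since $c$ meets $K_0$, one of its lifts is tangent to a vector of $F$. Let $\ell_0>0$ be the least length of a closed geodesic in $\Sigma$. By \eqref{eq:int}, for $\nu$ near $\mu$,
\[
\eps\leq(1+T/\ell_0)\,i(\nu,c).
\]

For the other case, fix a representative $B$ of each of the finitely many orbits of visited sets. A geodesic of $\supp\mu$ meeting $B$ has an endpoint not fixed by $\tau_B$. Choose an open arc $I\subset\partial\HH$ around this endpoint whose $\langle\tau_B\rangle$-translates are disjoint. Let $V_B$ be the open set of geodesics which meet $B$ and have an endpoint in $I$. Then $\mu(V_B)>0$, and every geodesic $g$ satisfies $\tau_B^ng\in V_B$ for at most two integers $n$.

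Suppose that a lift $\wt c$ meets this $B$. The segment $J=\wt c\cap B^+$ is bounded. Its length is at most $\ell(c)$, since otherwise the primitive translation along $\wt c$ would preserve $B^+$, and hence $J$. By Lemma~\ref{lem:wind}, the sets $\tau_B^n\calG_J$ cover all geodesics of $V_B$ lying in $C$. Therefore
\[
\nu(V_B)\leq\sum_{n\in\Z}\nu(\tau_B^{-n}V_B\cap\calG_J)\leq2\nu(\calG_J)\leq2\,i(\nu,c).
\]
For $\nu$ near $\mu$, the left-hand side is at least $\mu(V_B)/2$.
\end{proof}

\section{Vanishing systole and laminations}\label{sec:zero}

We now examine the first alternative of Proposition~\ref{prop:dicho} and finish the proofs of the theorems. The next statement belongs to the classical theory of measured laminations. We include a proof, based once more on Lemma~\ref{lem:cell}.

\begin{Proposition}\label{prop:lam}
Suppose that $\mu_{\So}\in\MLc(\So)$ and that no closed geodesic in $\So$ is short. Then the carrier $\Lambda$ of $\mu_{\So}$ is non-empty, minimal and surface filling, and $\Syst(\mu)=0$.
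\end{Proposition}

\begin{proof}
Since $\So$ contains a closed geodesic, $\Lambda\neq\varnothing$. We call the geodesics of $\supp\mu_{\So}$ \emph{leaves}. No leaf is proper, so Poisson stable leaves are dense among all leaves by Lemma~\ref{lem:hopf}.

\smallskip\noindent\emph{Minimality.}
Let $\Lambda'\subset\Lambda$ be a minimal sublamination and $U$ a component of $\Co\smallsetminus\pi^{-1}(\Lambda')$. It is convex and bounded by complete geodesics, so it is a cell $U(E)$. Let $H$ and $L$ be as in Lemma~\ref{lem:cell}. A leaf that meets $U$ lies in $U$, and if it is Poisson stable its endpoints lie in $L$.

Suppose that $|L|\geq2$. A geodesic crossing a side of $L$ meets $U$ and has an endpoint outside $L$, so it is not a Poisson stable leaf. Thus the sides of $L$ are short. By Lemma~\ref{lem:cell}(2) and the hypothesis, they lie in $\partial C$. Since $U\neq\Co$, this excludes $|L|\geq3$.

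So either $|L|\leq1$, or $L$ is the pair of endpoints of a component of $\partial C$. In both cases no Poisson stable leaf meets $U$. As $U$ was arbitrary, $\Lambda=\Lambda'$.

\smallskip\noindent\emph{Filling.}
If $H$ is trivial, $U$ embeds in $\Sigma$. It then has finite area, so it is a finite ideal polygon. Otherwise $H$ is generated by a parabolic element or by a translation along a component of $\partial C$, and $E\smallsetminus L$ lies in a single arc of $\partial\HH\smallsetminus L$. Fix $p\in L$. Given $k$ distinct $H$-orbits in $E\smallsetminus L$, list their points in order as $(x_j)_{j\in\Z}$. The union of the open ideal triangles $px_jx_{j+1}$, $0\leq j<k$, embeds in $H\backslash U\subset\Sigma$, so $k$ is bounded in terms of $\area(\Sigma)$. Hence $E\smallsetminus L$ consists of finitely many orbits. This means that $H\backslash U$ is an ideal polygon surrounding a cusp or a boundary geodesic.

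\smallskip\noindent\emph{The systole.}
Let $g$ be a Poisson stable leaf. It is short, so $\pi(g)$ is not closed. No element of $\Gamma\smallsetminus\{1\}$ fixes an endpoint of $g$: otherwise $\pi(g)$ would run into a cusp or spiral onto a closed geodesic, and \eqref{eq:return} would fail. By \eqref{eq:return}, there are infinitely many distinct translates $\gamma_ng$ converging to $g$ as oriented geodesics. Local finiteness gives $\mu(\{g\})=0$. As no other leaf passes through $g(0)$, for each $\eps>0$ there is an open segment $J$ crossing $g$ at $g(0)$ with $\mu(\calG_J)<\eps$.

Take $\gamma=\gamma_n$ with $n$ large. Then $\gamma g$ crosses $J$, is disjoint from $g$, and is close to $g$ as an oriented geodesic. So the half-planes to the left of $g$ and of $\gamma g$ are nested. Each of the two closed arcs of $\partial\HH$ bounded by the endpoints of $g$ is therefore mapped into itself by $\gamma$ or by $\gamma^{-1}$. It contains a fixed point of $\gamma$, necessarily in its interior. Hence $\gamma$ is hyperbolic, and its axis crosses $g$ at a point $y$. This axis projects to a closed geodesic $c\subset\So$. A leaf crossing $[y,\gamma y)$ either equals $g$ or separates $g$ from $\gamma g$, so it crosses $J$. By \eqref{eq:int}, $i(\mu,c)\leq\mu(\calG_J)<\eps$.
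\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
By hypothesis, no closed geodesic in $\So$ is short. If $\Syst(\mu)=0$, then \eqref{eq:star} fails by Proposition~\ref{prop:pos}, so $\mu_{\So}\in\MLc(\So)$ by Proposition~\ref{prop:dicho}. Proposition~\ref{prop:lam} gives the remaining properties, and also the converse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
A geodesic projecting into $K$ is recurrent in $\So$, so (4)$\Rightarrow$(3)$\Rightarrow$(2). By Proposition~\ref{prop:pos}, \eqref{eq:star} implies (1) and (4). It remains to show that (1) and (2) both fail when \eqref{eq:star} fails.

If no closed geodesic in $\So$ is short, Propositions~\ref{prop:dicho} and~\ref{prop:lam} show that $\Syst(\mu)=0$ and that $\mu_{\So}$ is a non-zero element of $\MLc(\So)$. It satisfies $i(\mu,\mu_{\So})=0$.

If some closed geodesic in $\So$ is short, it suffices to find a simple one. Any member of $\calE_\mu$ lying in $\So$ will do. If there is none, then $\mu_{\So}=0$ by Theorem~\ref{thm:dec}(1), and all geodesics are short. As $\So$ is not a thrice punctured sphere, it contains a simple closed geodesic.
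\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
The formula holds because no geodesic of $\supp\mu$ crosses a lift of a member of $\calE_\mu$. Let $\wt\calR$ be a lift of $\calR$ and $H$ its stabilizer. The metric completion of $\calR$ has finite area and compact geodesic boundary, and it is the convex core of $H\backslash\HH$. The restriction of $\mu$ to the geodesics in $\wt\calR$ is a current on this core. By \eqref{eq:int}, it has the same intersection numbers with the closed geodesics of $\calR$ as $\mu$ and $\mu_\calR$. If $\mu_\calR\neq0$, these numbers are positive by Theorem~\ref{thm:dec}(1), and Theorem~\ref{thm:zero} applies.
\end{proof}

\section{On the action of the mapping class group}\label{sec:mcg}

\begin{proof}[Proof of Corollary~\ref{cor:mcg}]
A current of positive systole satisfies \eqref{eq:star}, by Propositions~\ref{prop:dicho} and~\ref{prop:lam}. So Proposition~\ref{prop:pos} applies to it, and in particular $\Omega$ is open.

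(1) Fix a compact set $D\subset\Co$ projecting onto $K$. Let $F$ be the compact set of unit vectors based in $D$ whose geodesic projects into $K$. By Proposition~\ref{prop:pos}(1), Lemma~\ref{lem:cpt} applies to $F$ and gives $T$ and $\eps$. Let $Q$ be the compact set of geodesics at distance at most $T$ from $D$. For $\nu$ near $\mu$, every half-open segment $J$ of length $T$ on a lift of $c\subset K$ satisfies $\eps\leq\nu(\calG_J)\leq\nu(Q)$. Averaging along the lift and using \eqref{eq:int}, we get
\[
\frac{\eps}{T}\leq\frac{i(\nu,c)}{\ell(c)}\leq\frac{\nu(Q)}{T}.
\]
Finally, $\nu(Q)$ is bounded for $\nu$ near $\mu$.

(2) We may assume that $\So$ is not a thrice punctured sphere, since then the mapping class group is finite. Suppose that the action is not properly discontinuous. There are then distinct mapping classes $\varphi_n$, numbers $t_n>0$ and currents $\mu_n$ such that both $\mu_n$ and $t_n\varphi_n\mu_n$ converge to currents of positive systole. By Lemma~\ref{lem:wind}, every simple closed geodesic $c\subset\So$ lies in $K_0$. So for large $n$, part (1) gives
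\[
t_n\,\ell(\varphi_n^{-1}c)\asymp t_n\,i(\mu_n,\varphi_n^{-1}c)=i(t_n\varphi_n\mu_n,c)\asymp\ell(c),
\]
with multiplicative constants independent of $n$ and of the simple closed geodesic $c$. Taking the infimum over $c$ shows that $t_n\asymp1$. Hence $\ell(\varphi_n^{-1}c)$ is bounded for each $c$, and a finite filling family of simple closed curves has only finitely many images under the $\varphi_n^{-1}$. But such a family has finite stabilizer, by the Alexander method \cite[\S2.3]{FM}. This is a contradiction.
\end{proof}

\end{document}
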